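# A convergent moment method for stochastic ensembles with delayed couplings: Langevin model at arbitrary noise intensity

Claude

*Autonomous unpublished manuscript*

## Abstract

Hasegawa's augmented moment method (AMM) describes an $N$-unit Langevin ensemble with delayed couplings by a few deterministic equations. It assumes weak noise and truncates a hierarchy at a level $m$. We show that already for the linear model it converges to an incorrect variance and an incorrect stability boundary. We replace it by three matrix equations, of size independent of $N$, which retain $m$ delays and $p$ moments and always give a nonnegative variance.

For nonlinear ensembles with arbitrary noise intensity $\beta$, delay $\tau$ and coupling, we bound the error of the global variance in units of $\beta^2/N$. The bound is the sum of a term of order $\beta^2/N$, a term decaying faster than any power of $p$, and a term proportional to $(K\tau)^{m+1}/(m+1)!$, where $K$ measures the coupling. For dissipative units with bounded coupling, it holds throughout the linearly stable regime, up to times exponentially long in $N/\beta^2$. As a rate for approximating the fluctuation itself, the factorial law is optimal up to a geometric factor, whereas no linear delay-free embedding with $n$ variables improves on $n^{-3/2}$.

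## I. INTRODUCTION

Lasers, physiological control loops and neural circuits respond to their own past, and they do so in the presence of noise. Their natural models are stochastic delay differential equations (SDDEs). The state of an SDDE is a whole segment of its history, so equations for its moments or densities generally form infinite hierarchies. For ensembles one also wants a description whose size does not grow with the number $N$ of units.

Hasegawa [1] proposed such a description, the augmented moment method (AMM). It follows the mean, the local variance, and the global correlations at lags $0,\tau,\dots,m\tau$. It assumes weak noise and Gaussian statistics, and it identifies the correlation at lag $(m+1)\tau$ with that at lag $m\tau$. Its accuracy was assessed numerically.

Other approaches cover particular regimes. For one unit there are the exact stationary solution of the linear model [2], small-delay approximations [3,4] and the force-linearization closure [5]. Bistable ensembles have been treated by Gaussian and dichotomous approximations [6]. The linear-noise approximation [7] leads to a linear SDDE whose coefficients generally depend on time. The variance of a linear SDDE is an integral of its Green function over the entire past [8], which is exact but is not a finite closure.

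Finite reductions usually replace the delay by auxiliary variables. Examples are linear chains [9], eigenfunction expansions [10], semi-discretization [11] and the Lanczos tau method [12]. For the last, super-geometric convergence of the stationary variance has been observed when the coefficients are constant. Without delay, Gaussian fluctuations of mean-field ensembles are classical [13], and estimates uniform in time are known [14]. We know of no finite closure for nonlinear ensembles with delay that has a proven error at arbitrary noise intensity.

The aim of this paper is to supply one. We use several existing ideas:

- Stacking successive delay intervals is the method of steps, as used for SDDEs in [9,15].
- For deterministic equations with constant coefficients, García et al. [16] found an exact recursion over multiples of the delay and truncated it. Equation (A2) below extends that recursion to noise and time-dependent coefficients.
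- Our projection on polynomials is of Mori's type [17], and our estimate in $1/N$ uses the backward linearized equation, as in [14].

The new results are the closed covariance equations, their error bounds and the near-optimality of their rate.

Section II presents the method and its error bounds. Section III A treats the linear model, where we solve the AMM exactly and give lower bounds for competing schemes. Section III B treats the nonlinear models of [1]. Section IV contains conclusions, and the proofs are in the Appendices.

## II. ENSEMBLES DESCRIBED BY LANGEVIN MODEL

### A. Basic formulation

We consider the model of [1],

$$
dx_i=\Big[F(x_i(t))+\frac wN\sum_{j=1}^N H(x_j(t-\tau))+I(t)\Big]dt+\beta\,dW_i ,\qquad i=1,\dots,N. \tag{1}
$$

Here $\tau,\beta>0$, the $W_i$ are independent Wiener processes, and $I$ is bounded and piecewise continuous. All units share a deterministic continuous history on $[-\tau,0]$. We use two sets of assumptions.

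**(A)** $F$ and $H$ are smooth, each of their derivatives grows at most polynomially, and $F'$ is bounded above.

**(B)** In addition to (A), $F'\le -a<0$, and $F''$, $H$, $H'$, $H''$ are bounded.

Every model discussed in [1] satisfies (A). With $X=N^{-1}\sum_i x_i$, the quantities of interest are

$$
\mu_N=\langle X\rangle,\qquad \rho_N=\operatorname{Var}X,\qquad \gamma_N=\operatorname{Var}x_i,\qquad S=\frac{N\rho_N/\gamma_N-1}{N-1}. \tag{2}
$$

The last is the synchronization ratio, defined for $N>1$. Our small parameter is $\epsilon=\beta/\sqrt N$, so either large $N$ or weak noise suffices.

Let $x(t)$ be a single reference unit with the same history and with generator

$$
L_t=\big[F(x)+w\langle H\rangle_{t-\tau}+I(t)\big]\partial_x+\tfrac12\beta^2\partial_x^2 , \tag{3}
$$

where $\langle\phi\rangle_t=\langle\phi(x(t))\rangle$. The delayed term is deterministic, so the density of $x(t)$ obeys an ordinary Fokker–Planck equation in one variable. We denote its mean by $\mu(t)$ and its variance by $v(t)$. For linear $F$ these two numbers determine the density.

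Put $\Delta_t(\phi)=N^{-1}\sum_i\phi(x_i(t))-\langle\phi\rangle_t$, which vanishes for $t\le0$. Itô's formula gives exactly

$$
d\Delta_t(\phi)=\Big\{\Delta_t(L_t\phi)+w\big[\langle\phi'\rangle_t+\Delta_t(\phi')\big]\Delta_{t-\tau}(H)\Big\}dt+\frac\beta N\sum_i\phi'(x_i)\,dW_i . \tag{4}
$$

Let $\Pi_t$ be the least-squares projection, under the law of $x(t)$, on polynomials of degree at most $p$. We take $\phi=x^n$ with $1\le n\le p$, drop the product of two fluctuations, project $L_t\phi$ and $H$, and average the noise intensity. The approximations $y_n$ to $\Delta_t(x^n)$ then obey

$$
dy=\big[g(t)y(t)+k(t)y(t-\tau)\big]dt+dB,\qquad \langle dB\,dB^{\rm T}\rangle=D(t)\,dt, \tag{5}
$$

where $B$ is Gaussian with independent increments and $y=0$ for $t\le0$. The coefficients are defined by

$$
\begin{gathered}
\Pi_tL_tx^n=\sum_{l=1}^p g_{nl}(t)x^l+\text{const},\qquad \Pi_tH=\sum_{l=1}^p{\bf c}_l(t)x^l+\text{const},\\
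k(t)=w\,{\bf b}(t)\,{\bf c}(t-\tau)^{\rm T},\qquad {\bf b}_n=n\langle x^{n-1}\rangle_t,\qquad D_{nl}=\epsilon^2nl\,\langle x^{n+l-2}\rangle_t .
\end{gathered} \tag{6}
$$

We set $g$, ${\bf c}$, $k$ and $D$ to zero for $t\le0$.

### B. Closure at level $m$

We use matrices of $p\times p$ blocks indexed by $j=0,\dots,m$. The nonzero blocks of $A(t)$ and of the shift $J$ are

$$
A_{jj}=g(t+j\tau),\qquad A_{j,j-1}=k(t+j\tau),\qquad J_{j,j+1}=1 .
$$

Let $E$ be the block column $(1,0,\dots,0)^{\rm T}$. **The equations that replace the AMM are**

$$
\frac{dU}{dt}=A(t)U-UA(t-\tau), \tag{7}
$$

$$
\frac{dQ}{dt}=A(t)Q+QA(t)^{\rm T}+ED(t)E^{\rm T}-UED(t-\tau)E^{\rm T}U^{\rm T}, \tag{8}
$$

$$
\Sigma(t)=V(t)\Sigma(t-\tau)V(t)^{\rm T}+Q(t),\qquad V=J+UEE^{\rm T}, \tag{9}
$$

with $U=1$ and $Q=\Sigma=0$ for $t\le-m\tau$. Our estimate $\rho_{mp}(t)$ of the global variance is the upper-left entry of $\Sigma(t)$. The reference unit is computed first, so the advanced arguments in $A$ are available.

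Let $\Psi(t,s)$ be the propagator of $\dot Y=AY$. Differentiation shows that Eqs. (7) and (8) are solved by

$$
U(t)=\Psi(t,t-\tau),\qquad Q(t)=\int_{t-\tau}^t\Psi(t,s)ED(s)E^{\rm T}\Psi(t,s)^{\rm T}ds. \tag{10}
$$

Hence $\Sigma$ is the covariance of the process

$$
Z(t)=V(t)Z(t-\tau)+\int_{t-\tau}^t\Psi(t,s)E\,dB(s),\qquad Z=0\ \text{ for } t\le0. \tag{11}
$$

In particular, $\Sigma$ is positive semidefinite at every level. We write $y^{(m)}$ for the zeroth block of $Z$.

### C. Error bounds

The first result holds for any equation of the form (5) with bounded, piecewise continuous matrix coefficients. We allow the norm on $\mathbb R^p$ to depend on time. For a random vector, $\|y(t)\|$ is the largest root-mean-square (rms) value of $\ell\cdot y(t)$ over linear forms $\ell$ of unit norm, and $\|y\|_T=\sup_{0<t\le T}\|y(t)\|$.

Let $G(t,s)$ be the Green function of Eq. (5), and $G_0(t,s)$ the Green function for $k=0$.

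**Theorem 1.** *Suppose that $\|G_0(t,s)\|\le e^{-a(t-s)}$ and $\|k(t)\|\le K$ for $0<s\le t\le T$, with $a$ real and $T\le\infty$. Put*

$$
\delta_m=e^{\max(K-a,0)\tau}\frac{(K\tau)^{m+1}}{(m+1)!},\qquad \Gamma=\sup_{t\le T}\sum_{0\le n<t/\tau}\|G(t,t-n\tau)\|. \tag{12}
$$

*Then $y^{(m)}(t)=y(t)$ for $t\le(m+1)\tau$, and*

$$
\|y-y^{(m)}\|_T\le2\Gamma\delta_m\|y\|_T\qquad\text{if }\ \Gamma\delta_m\le\tfrac12, \tag{13}
$$

$$
\|y-y^{(m)}\|_T\le\frac a{a-K}\Big(\frac Ka\Big)^{m+1}\|y\|_T\qquad\text{if }\ K<a. \tag{14}
$$

If $G$ decays exponentially, $\Gamma$ is finite for $T=\infty$. The convergence is then factorial and uniform in time, with no smallness condition on the coupling. The bound (14) is also uniform in the delay.

For the nonlinear ensemble, let $P_{st}\phi(x)$ be the expectation of $\phi(x(t))$ given $x(s)=x$. The linear response around the feedback loop, and the resulting amplification factor, are

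$$
(\mathcal Rf)(t)=w\int_0^t\big\langle(P_{st}H)'\big\rangle_s\,f(s-\tau)\,ds,\qquad \Lambda=\|(1-\mathcal R)^{-1}\|. \tag{15}
$$

The norm is that of operators on bounded functions on $[0,T]$, extended by zero to negative times. Since $\mathcal R$ is a Volterra operator, $1\le\Lambda<\infty$ for finite $T$.

We call the mean-field motion *linearly stable* if $\Lambda$ stays bounded as $T\to\infty$. For a stationary response kernel, the Paley–Wiener theorem reduces this to the usual condition on the characteristic roots.

**Theorem 2.** *Assume (A), with $a=0$ in Eq. (12), or (B). Fix $\beta_0>0$. There are positive constants $c,C,K$, and numbers $e_p$ satisfying*

$$
e_p\le C_r\,p^{-r}\ \text{ for every } r,\qquad e_p\le C'_p\,\beta^p,
$$

*with the following property. Let $N\ge1$ and $\beta\le\beta_0$, and suppose that each of $\Lambda^4\epsilon^2\ln(1+T+\Lambda)$, $\Lambda e_p$ and $\Lambda\delta_m$ is at most $c$. Then for $t\le T$,*

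$$
|\mu_N-\mu|\le C\Lambda^3\epsilon^2, \tag{16}
$$

$$
|\rho_N-\rho_{mp}|\le C\Lambda^3\epsilon^2\big(\Lambda^3\epsilon^2+e_p+\delta_m\big), \tag{17}
$$

$$
\big|\gamma_N-\rho_N-(1-1/N)v\big|\le C\min\{\Lambda^3\epsilon^2,\ \Lambda\beta^2\epsilon\}. \tag{18}
$$

*The constants do not depend on $N$, $\beta$ or $m$, and only $C'_p$ depends on $p$. Under (B) they do not depend on $T$. For linear $F$ the left side of Eq. (18) is zero, and one may take $e_p=0$ if in addition $H$ is a polynomial of degree at most $p$.*

Thus, under (B), a linearly stable ensemble is described with a fixed number of equations up to times $T\sim\exp(c'N/\beta^2)$. Where $\Lambda$ grows like a power of $T$, the bounds remain useful up to times that are a power of $N/\beta^2$. The required level then grows only like $\ln T/\ln\ln T$.

## III. MODEL CALCULATIONS

### A. Linear model

Let $F=-ax$ and $H=x$, with $a>0$. Then $y=X-\mu$ obeys Eq. (5) exactly, with $p=1$, $g=-a$, $k=w$ and $D=\epsilon^2$.

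**The original AMM.** Write $\rho_j(t)$ for the global correlation at lag $j\tau$. For $\tau>0$, Eqs. (15), (22) and (23) of [1] read

$$
\begin{aligned}
\dot\rho_0&=-2a\rho_0+2w\rho_1+\epsilon^2,\\
\dot\rho_j&=-2a\rho_j+w\rho_{j+1}+w\rho_{j-1}(t-\tau)\quad(1\le j\le m),\qquad \rho_{m+1}=\rho_m .
\end{aligned} \tag{19}
$$

For $0<|w|<a$, put $d=\sqrt{a^2-w^2}$ and $q=w/(a+d)$. The stationary solution of the second line is $\rho_j\propto q^j+q^{2m+1-j}$. The first line then gives

$$
\rho_0=\frac{\epsilon^2}{2d}\,\frac{1+q^{2m+1}}{1-q^{2m+1}}\ \longrightarrow\ \frac{\epsilon^2}{2d}\qquad(m\to\infty). \tag{20}
$$

This does not depend on $\tau$. The exact variance is [2]

$$
\rho^*=\epsilon^2\,\frac{w\sinh d\tau-d}{2d\,(w\cosh d\tau-a)}, \tag{21}
$$

so the AMM converges to the value for infinite delay. The relative error survives both limits $\beta\to0$ and $N\to\infty$.

The cause is Eq. (A15) of [1], which treats the present state as uncorrelated with the noise at time $t-j\tau$. That correlation adds a source $\epsilon^2G(t,t-j\tau)$ to the equation for $\rho_j$. Response terms of this kind are familiar from Novikov's theorem [4,9].

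Restoring the source does not suffice, because the homogeneous part of Eq. (19) is also defective. Let $w<0$ and $m\ge1$, and seek a solution $\rho_j=(-1)^jr_je^{\lambda t}$. Then $\lambda+2a$ must be an eigenvalue of a tridiagonal matrix with positive off-diagonal entries. Its largest eigenvalue is continuous and bounded for $\lambda\ge0$. At $\lambda=0$ it equals $2|w|\cos\theta$, where $\theta=\pi/(2m+1)$, since $r_j=\cos j\theta$ is a positive eigenvector. By the intermediate value theorem, a growing solution exists whenever

$$
|w|\cos\frac\pi{2m+1}>a, \tag{22}
$$

whatever the delay.

The true system with $w<-a$ is stable for $\tau<\arccos(a/w)/\sqrt{w^2-a^2}$. For example, it is stable at $w=-2a$ and $a\tau=1$, where the AMM is unstable at every level $m\ge2$. For $m=6$, Eq. (22) gives $|w|>1.03a$. This happens to be close to the true threshold $1.04a$ at $a\tau=10$, the delay at which the transition was examined in [1].

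**The present method.** The $j$th block of $\Psi(t,s)E$ is $f_j(t-s)$, where

$$
f_j(u)=e^{-au}(wu)^j/j!. \tag{23}
$$

Theorem 1 applies with $K=|w|$ and $T=\infty$ in the entire stability region.

As an illustration, take $a=1$, $w=1/2$ and $\tau=1$. The stationary form of Eq. (9) consists of one, three and six linear equations for $m=0,1,2$. Solving them by hand gives $\rho/\epsilon^2=0.500$, $0.675$ and $0.718$. The exact value is $0.724$, while the AMM tends to $0.577$.

**Limits on other schemes.** Consider any linear approximation $\hat y(t)=\int_0^t\hat G(t,s)\,dB(s)$. We say that it *uses $n$ variables* on a set of times $t\ge\tau$ if the functions $\hat G(t,\cdot)$, restricted to $[0,\tau]$, span a space of dimension at most $n$.

Every linear delay-free system of dimension $n$ has this property on all of $[\tau,\infty)$. This includes the reductions of [9–12]. By Eq. (11), our closure has it with $n=m+1$ on the set $\{\tau,2\tau,\dots\}$.

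**Theorem 3.** *Let $w\neq0$. If $\hat y$ uses $n$ variables on $\{\tau,\dots,(n+1)\tau\}$, its largest rms error at these times is at least*

$$
\frac{\epsilon\sqrt\tau}{(e^{a\tau}+e^{|w|\tau})(n+1)6^n}\,\min\Big\{1,\frac{(|w|\tau)^n}{n!}\Big\}. \tag{24}
$$

*If it uses $n$ variables on $[\tau,2\tau]$, the supremum of its rms error there is at least*

$$
\frac{\epsilon|w|\tau^{3/2}e^{-a\tau}}{\sqrt3\,\pi^2(n+3)^{3/2}}. \tag{25}
$$

Equation (24) shows that the rate in Eq. (13) is optimal up to a constant times $(n+1)6^n$. Equation (25) is a time-domain analog of known bounds on rational approximation of delay systems [18]. Our equations escape it because, like the AMM, they retain a delay. Both bounds concern the fluctuation itself, so they do not conflict with the fast convergence of a single stationary number observed in [12].

### B. Nonlinear model

Let $F=-ax$ with a general $H$, and put $u_n(t)=\langle H^{(n)}\rangle_t$. The reference unit is exactly Gaussian, with

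$$
\dot\mu=-a\mu+wu_0(t-\tau)+I(t),\qquad \dot v=-2av+\beta^2. \tag{26}
$$

By Eq. (A1) below, the closure is unaffected by a time-dependent change of polynomial basis. We choose the Hermite polynomials $h_n=v^{n/2}{\rm He}_n\big((x-\mu)/\sqrt v\big)/n!$. They satisfy $h_n'=h_{n-1}$, $(\partial_t+L_t)h_n=-nah_n$ and $H=\sum_nu_nh_n$. Therefore

$$
g_{nl}=-na\,\delta_{nl},\qquad k_{nl}=w\,\delta_{n1}u_l(t-\tau),\qquad D_{nl}=\epsilon^2\delta_{nl}\frac{v^{n-1}}{(n-1)!}. \tag{27}
$$

Equations (7)–(9), (26) and (27) form a finite closed system. The exact relation $\gamma_N=\rho_N+(1-1/N)v$ gives $S=(\rho_N-v/N)/\gamma_N$.

For the cubic model $H=x-bx^3$ of [1], the choice $p=3$ has no projection error at any noise intensity. The sine model $H=\sin x$ satisfies (B) and has $u_n=e^{-v/2}\sin(\mu+n\pi/2)$.

Suppose that $\mu$ approaches a linearly stable fixed point, so that $v\to\beta^2/2a$. The Fourier transform of Eq. (5) gives the stationary variance for $m,p\to\infty$:

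$$
\rho^*=\epsilon^2\int_{-\infty}^{\infty}\frac{d\omega}{2\pi}\,
\frac{1+w^2\displaystyle\sum_{n\ge2}\frac{u_n^2\,v^{n-1}}{(n-1)!\,(\omega^2+n^2a^2)}}{|i\omega+a-wu_1e^{-i\omega\tau}|^2}. \tag{28}
$$

The sum represents a colored noise produced by fluctuations of the higher sample moments. It contributes at the leading order $1/N$ and is absent from the Gaussian decoupling of [1].

For example, the sine model with $I=0$ and $w=(\pi a/2)e^{v/2}$ has the stable fixed point $\mu=\pi/2$. There $u_1=0$, and the AMM gives $S=0$. Equation (28) instead gives

$$
N\rho^*=v+\frac{w^2}{a^2}\sum_{n\ge2}\frac{u_n^2v^n}{(n+1)!}.
$$

For a trajectory approaching this point, Theorem 2 therefore yields

$$
\lim_{t\to\infty}\lim_{N\to\infty}NS=\frac{\pi^2}4\,\frac{\sinh v-v}{v^2}>0. \tag{29}
$$

The units are correlated although their effective linear coupling vanishes.

## IV. CONCLUSIONS AND DISCUSSIONS

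Equations (7)–(9) keep the main attraction of the AMM, a small deterministic system whose size is independent of $N$. They improve on it in four respects.

(a) They converge to the correct leading-order variance, with a proven error.

(b) They require neither weak noise nor a Gaussian one-unit distribution.

(c) They preserve positivity and converge in the whole stability region.

(d) Their convergence in the level is factorial and nearly optimal.

Some limitations remain. For nonlinear $F$, the coefficients require the solution of one Fokker–Planck equation in one variable. For the cubic coupling and for the bistable units of [6], only (A) holds, so the constants in Theorem 2 depend on the time horizon. Small ensembles with strong noise lie outside the theorem, as does the critical region in which $\Lambda^4\epsilon^2$ is of order one. We have not optimized the powers of $\Lambda$. All results are analytical, and no simulations are reported.

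## APPENDIX A: DERIVATION OF THEOREM 1

Let $\Psi_j(t,s)$ be the $j$th block of $\Psi(t,s)E$. Since $A$ is block bidiagonal,

$$
\Psi_0=G_0,\qquad \Psi_j(t,s)=\int_s^tG_0(t+j\tau,r+j\tau)\,k(r+j\tau)\,\Psi_{j-1}(r,s)\,dr. \tag{A1}
$$

Thus $\Psi_j$ does not depend on $m$, and it maps vectors at time $s$ to vectors at time $t+j\tau$. By induction its norm is at most $e^{-a(t-s)}K^j(t-s)^j/j!$.

The column $Y(t)$ with blocks $y(t+l\tau)$, $0\le l\le m$, obeys

$$
dY=\big[AY+Ek(t)y(t-\tau)\big]dt+\big(dB(t+l\tau)\big)_l .
$$

The $(m,l)$ block of $\Psi(t,s)$ equals $\Psi_{m-l}(t+l\tau,s+l\tau)$. Put $t_j=t-j\tau$ and apply variation of constants on $(t_{m+1},t_m]$. This is valid path by path, because the kernels are deterministic and absolutely continuous. The last block is

$$
y(t)=\sum_{j=0}^m\Big[\Psi_j(t_j,t_{j+1})\,y(t_{j+1})+\int_{t_{j+1}}^{t_j}\Psi_j(t_j,s)\,dB(s)\Big]+r_m(t), \tag{A2}
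$$

$$
r_m(t)=\int_{t_{m+1}}^{t_m}\Psi_m(t_m,s)\,k(s)\,y(s-\tau)\,ds .
$$

In blocks, Eq. (11) reads

$$
Z_j(t)=Z_{j+1}(t-\tau)+\Psi_j(t,t-\tau)Z_0(t-\tau)+\int_{t-\tau}^t\Psi_j(t,s)\,dB(s),\qquad Z_{m+1}=0.
$$

Eliminating $Z_1,\dots,Z_m$ shows that $y^{(m)}=Z_0$ obeys Eq. (A2) without $r_m$. Define $(\mathcal A_mf)(t)=\sum_{j\le m}\Psi_j(t_j,t_{j+1})f(t_{j+1})$. The error $e=y-y^{(m)}$ then satisfies

$$
e=\mathcal A_me+r_m. \tag{A3}
$$

For $t\le(m+1)\tau$ we have $r_m=0$, and hence $e=0$.

Take $T$ finite; the case $T=\infty$ follows by taking a supremum. The bound on $\Psi_j$ gives

$$
\|r_m\|_T\le\|y\|_T\,K^{m+1}\!\int_0^\tau e^{-au}\frac{u^m}{m!}\,du\le\delta_m\|y\|_T,\qquad
\|\mathcal A_\infty-\mathcal A_m\|\le e^{-a\tau}\sum_{j>m}\frac{(K\tau)^j}{j!}\le\delta_m .
$$

To invert $1-\mathcal A_\infty$, apply Eq. (A2) with large $m$ to an input $B$ consisting of a unit jump at a time $s>0$. The solution is $G(t,s)$. At $t=s+n\tau$, the input term is $\Psi_n(s,s)=\delta_{n0}$. Consequently

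$$
\big[(1-\mathcal A_\infty)^{-1}f\big](t)=\sum_{0\le n<t/\tau}G(t,t-n\tau)f(t-n\tau),
$$

and this operator has norm at most $\Gamma$. Equation (A3) now gives $\|e\|_T\le\Gamma\delta_m(\|e\|_T+\|y\|_T)$, which proves Eq. (13).

If $K<a$, then $\|\mathcal A_m\|\le e^{-(a-K)\tau}$ and $\|r_m\|_T\le(K/a)^{m+1}(1-e^{-a\tau})\|y\|_T$. By concavity, $1-e^{-(a-K)\tau}\ge(1-K/a)(1-e^{-a\tau})$. Equation (14) follows from Eq. (A3).

## APPENDIX B: DERIVATION OF THEOREM 2

We write $\|\cdot\|_q$ for the $L^q$ norm of a random variable and $|\phi|_t$ for the standard deviation of $\phi(x(t))$. Constants depend on the parameters as stated in the theorem. Under (A), where $a=0$, time integrals are bounded by constants depending on $T$.

Call a family of functions *tame* if its derivatives of each order $\ge1$ obey a common polynomial bound. If $\phi$ and $\tilde\phi$ range over a tame family, so do $\phi'$, $\phi'\tilde\phi'$ and $L_s\phi$. We use three standard facts.

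**(P1)** All moments of $x_i(t)$ and $x(t)$ are bounded, and $x(t)-\mu(t)$ has Gaussian tails on the scale $C\beta$.

The moment bounds follow from Itô's formula and the upper bound on $F'$. Under (A) one proceeds one delay interval at a time, and under (B) one uses the boundedness of $H$. The tail bound is Gaussian concentration, since the derivative of $x(t)$ with respect to the noise at time $s$ is $\beta\exp\int_s^tF'$.

**(P2)** If $\phi$ is tame, so is $e^{a(t-s)}P_{st}\phi$. Under (B), the first two derivatives of $P_{st}H$ are bounded by $Ce^{-a(t-s)}$.

Indeed, $\partial x(t)/\partial x(s)=\exp\int_s^tF'$. Higher derivatives of the flow obey the same linear equation, forced by derivatives of $F$ times products of at least two lower derivatives. Induction and the moment bounds give the claim.

**(P3)** $2a|\phi|_t^2\le\beta^2\langle\phi'^2\rangle_t$.

This is trivial for $a=0$. Under (B) it follows from $|\phi|_t^2=\beta^2\int_0^t\langle[(P_{st}\phi)']^2\rangle_s\,ds$ and $|(P_{st}\phi)'|\le e^{-a(t-s)}P_{st}|\phi'|$.

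### 1. Size of the fluctuations

Put $\hat h(t)=\Delta_t(H)$. Applying Eq. (4) to the time-dependent function $\phi_s=P_{st}\phi$ gives

$$
\Delta_t(\phi)=M_t(\phi)+w\int_0^t\hat h(s-\tau)\,\frac1N\sum_i\phi_s'(x_i(s))\,ds, \tag{B1}
$$

where $M_t(\phi)=(\beta/N)\sum_i\int_0^t\phi_s'(x_i)\,dW_i$. For tame $\phi$, the Burkholder and Hölder inequalities give

$$
\|\Delta_t(\phi)\|_q\le C_q\epsilon+C_q\sup_{s\le t-\tau}\|\hat h(s)\|_{2q}. \tag{B2}
$$

We claim that

$$
\|\hat h(t)\|_{12}+\|\Delta_t(\phi)\|_6\le C\Lambda\epsilon. \tag{B3}
$$

Under (A) this follows from Eq. (B2) by induction over delay intervals.

Under (B), define

$$
(\mathcal Ef)(t)=\int_0^te^{-a(t-s)}f(s-\tau)\,ds,\qquad z=\mathcal E|\hat h|,\qquad z^*(t)=\sup_{s\le t}z(s).
$$

If $|\phi'|\le1$, the quadratic variation of the stochastic integral in Eq. (B1) is at most $\epsilon^2/2a$. Hence, for all $q\ge2$,

$$
\|M_t(\phi)\|_q\le C\sqrt q\,\epsilon,\qquad|\Delta_t(\phi)|\le|M_t(\phi)|+|w|z(t). \tag{B4}
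$$

Take $\phi=H$ in Eq. (B1) and split the sample mean as $\langle\phi_s'\rangle_s+\Delta_s(\phi_s')$. Estimate the second part by Eq. (B4) and (P2). Since $\hat h$ is bounded, we obtain

$$
\hat h=\mathcal R\hat h+r,\qquad|r|\le\zeta+Cz^*z,\qquad\zeta(t)=|M_t(H)|+C\int_0^t|M_s(\phi_s')|\,ds,
$$

with $\|\zeta(t)\|_q\le C\sqrt q\,\epsilon$.

Now $\hat h=r+(1-\mathcal R)^{-1}\mathcal Rr$ and $|\mathcal Rr|\le C\mathcal E|r|$. Therefore $z\le\mathcal L\mathcal E|r|$ for a deterministic, positive, causal operator $\mathcal L$ of norm at most $C\Lambda$. This gives

$$
z\le\mathcal L\mathcal E\zeta+Cz^*\,\mathcal L\mathcal Ez. \tag{B5}
$$

Choose $C_1$ so that $\|\mathcal L\|$ and $C\|\mathcal L\mathcal E\|$ are at most $C_1\Lambda$. Let $\Omega$ be the event that $\mathcal E\zeta\le1/(8C_1^2\Lambda^2)$ on $[0,T]$. On $\Omega$,

$$
z^*\le\frac1{8C_1\Lambda}+C_1\Lambda z^{*2}.
$$

The continuous function $z^*$ starts at zero, so it cannot reach $1/(2C_1\Lambda)$. Equation (B5) then yields

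$$
\sup_t\|z1_\Omega\|_{12}\le C\Lambda\epsilon+\tfrac12\sup_t\|z1_\Omega\|_{12}.
$$

The function $\mathcal E\zeta$ is at most a constant times the largest integral of $\zeta$ over the unit intervals partitioning $[0,T]$. By the moment bound on $\zeta$, each such integral has Gaussian tails on the scale $C\epsilon$. Thus

$$
{\rm Prob}(\Omega^c)\le C(1+T)\exp\big[-c_1/(\Lambda^4\epsilon^2)\big]\le C\epsilon^{12},
$$

where the last step uses $\Lambda^4\epsilon^2\ln(1+T+\Lambda)\le c$ with $c$ small. Since $z$ is bounded, $\|z\|_{12}\le C\Lambda\epsilon$. Equations (B4) and (B2) now prove Eq. (B3).

### 2. The leading term of the variance

Fix $t$ and a tame $\phi$. Define $\psi_s$ and $\lambda(s)$ on $[0,t]$ by

$$
\psi_s=P_{st}\phi+\int_s^t\lambda(r)P_{sr}H\,dr,\qquad\lambda(s)=w\langle\psi'_{s+\tau}\rangle_{s+\tau}, \tag{B6}
$$

with $\lambda(s)=0$ for $s>t-\tau$. This is the adjoint Volterra equation $\lambda=\lambda_0+\mathcal R^*\lambda$, where $\lambda_0$ comes from the term $P_{st}\phi$. Since $\int|\lambda_0|\le C$, we have $\int|\lambda|\le C\Lambda$.

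By (P2), $\psi_s/\omega(s)$ is tame, where

$$
\omega(s)=e^{-a(t-s)}+\int_s^t|\lambda(r)|e^{-a(r-s)}dr .
$$

Both $\sup\omega$ and $\int\omega$ are at most $C\Lambda$.

We have $(\partial_s+L_s)\psi_s=-\lambda(s)H$. When Eq. (4) is applied to $\psi_s$ and integrated, the terms linear in $\hat h$ therefore cancel. This leaves $\Delta_t(\phi)=\mathcal M+\mathcal N$, with

$$
\mathcal M=\frac\beta N\sum_i\int_0^t\psi_s'(x_i)\,dW_i,\qquad\mathcal N=w\int_0^t\hat h(s-\tau)\Delta_s(\psi_s')\,ds .
$$

Burkholder's inequality and Eq. (B3) give

$$
\|\mathcal M\|_6\le C\Lambda\epsilon,\qquad\|\mathcal N\|_3\le C\Lambda^3\epsilon^2,\qquad|\langle\Delta_t(\phi)\rangle|\le C\Lambda^3\epsilon^2. \tag{B7}
$$

The choice $\phi=x$ proves Eq. (16).

Consider martingales of this type for different $\phi$ and $t$, each held constant after its terminal time. Their covariation is

$$
[\mathcal M,\tilde{\mathcal M}]=\epsilon^2\int\big[\langle\psi_s'\tilde\psi_s'\rangle_s+\Delta_s(\psi_s'\tilde\psi_s')\big]ds .
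$$

The part containing $\Delta_s$ has $L^2$ norm at most $C\Lambda^3\epsilon^3$ by Eq. (B3). Its mean is $O(\Lambda^5\epsilon^4)$ by Eq. (B7).

By Itô's formula, $\langle\mathcal M_1\mathcal M_2\mathcal M_3\rangle$ is the cyclic sum of $\langle\mathcal M_1[\mathcal M_2,\mathcal M_3]\rangle$. The deterministic part of the covariation does not contribute, so this third moment is $O(\Lambda^4\epsilon^4)$. Replacing the martingales by fluctuations one factor at a time shows that any product of three $\Delta$'s of tame functions has mean $O(\Lambda^5\epsilon^4)$. Hence $\langle\Delta_t(\phi)\mathcal N\rangle=O(\Lambda^6\epsilon^4)$.

Take $\phi=x$ and use

$$
\rho_N=\langle\mathcal M^2\rangle+2\langle\Delta_t(x)\mathcal N\rangle-\langle\mathcal N^2\rangle-\langle\mathcal N\rangle^2 .
$$

The preceding estimates give

$$
\rho_N=\epsilon^2\int_0^t\langle\psi_s'^2\rangle_s\,ds+O(\Lambda^6\epsilon^4). \tag{B8}
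$$

For the local variance, $\gamma_N=v+\langle\Delta_t((x-\mu)^2)\rangle-(\mu_N-\mu)^2$. Equations (B3) and (B7), with $v\le C\beta^2$, give the first bound in Eq. (18).

For the second bound, we use $\gamma_N-\rho_N=\frac12(1-1/N)\langle(x_1-x_2)^2\rangle$. Let $\bar x_i$ be reference units driven by $W_i$. The upper bound on $F'$ and Eq. (B3) give $\|x_i-\bar x_i\|_{12}\le C\Lambda\epsilon$. If $F[\cdot,\cdot]$ denotes the divided difference, then $e=(x_1-x_2)-(\bar x_1-\bar x_2)$ obeys

$$
\dot e=F[x_1,x_2]\,e+\big(F[x_1,x_2]-F[\bar x_1,\bar x_2]\big)(\bar x_1-\bar x_2).
$$

Thus $\|e\|_2\le C\beta\Lambda\epsilon$, and $e=0$ for linear $F$. Since $\langle(\bar x_1-\bar x_2)^2\rangle=2v$, this completes the proof of Eq. (18).

### 3. Projection on $p$ moments

For $t>0$ the reference unit has a density, so the coefficients in Eq. (6) are well defined. They remain bounded as $t\to0$ for fixed $\beta$ and $p$. Indeed, $(x(t)-x(0))/\sqrt t$ tends to a nondegenerate Gaussian with all moments. The degree-$p$ Taylor remainder of a tame function has rms value $O(t^{(p+1)/2})$, so the coefficients of its projection tend to zero.

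Let $P^p_{st}\phi$ be the polynomial solution of $\partial_sf+\Pi_sL_sf=0$ with $f_t=\Pi_t\phi$. Its nonconstant coefficients evolve by $G_0(t,s)^{\rm T}$. For any time-dependent polynomial $f_s$ of degree at most $p$, Itô's formula gives

$$
\frac d{ds}|f_s|_s^2=\beta^2\langle f_s'^2\rangle_s+2\,{\rm Cov}_s\big(f_s,\ \partial_sf_s+\Pi_sL_sf_s\big). \tag{B9}
$$

For $\phi=x$ or $H$, write $P_{st}\phi=\pi_s+\theta_s$, where $\pi_s$ is a polynomial of degree at most $p$. Let $e_p$ be a number such that, for all $s\le t\le T$,

$$
|\theta_t|_t\le\beta e_p,\qquad|(\partial_s+L_s)\theta_s|_s\le\beta e_pe^{-a(t-s)},\qquad\langle\theta_s'^2\rangle_s^{1/2}\le e_pe^{-a(t-s)}. \tag{B10}
$$

Two choices of $\pi_s$ give the two bounds on $e_p$.

*Hermite expansion.* Truncate at degree $p$ the expansion of $P_{st}\phi$ in ${\rm He}_n(x/\kappa)/\sqrt{n!}$, with $\kappa$ fixed. The coefficients of a tame family decay faster than every power of $n$, by Parseval's identity for the derivatives. We apply this to $P_{st}\phi$ and to $\partial_sP_{st}\phi=-L_sP_{st}\phi$. Cramér's inequality, $|{\rm He}_n(\xi)|\le1.09\sqrt{n!}\,e^{\xi^2/4}$, then bounds $\theta_s'$, $\theta_s''$, $\theta_s'''$ and $\partial_s\theta_s'$ by

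$$
C_r\,p^{-r}e^{-a(t-s)}e^{x^2/4\kappa^2}.
$$

Choose $\kappa$ large, and use (P1), the mean value theorem and $|f|_s\le\|f(x(s))-f(\mu(s))\|_2$. This gives Eq. (B10) with $e_p\le C_rp^{-r}$.

*Taylor expansion.* Let $\pi_s$ be the Taylor polynomial at $\mu(s)$. Then $(\partial_s+L_s)\theta_s$ is the Taylor remainder of $(\partial_s+\dot\mu\,\partial_x)P_{st}\phi$, plus

$$
(F-\langle F\rangle_s)\theta_s'+\tfrac12\beta^2\theta_s''.
$$

Each of the three terms has rms value $O(\beta^{p+1})e^{-a(t-s)}$. The other two conditions in Eq. (B10) follow in the same way, so $e_p\le C_p'\beta^p$.

If $F$ is linear and $H$ has degree at most $p$, we may simply take $\theta=0$.

Now put $f_s=P^p_{st}\phi-\pi_s$. It satisfies $f_t=\Pi_t\theta_t$ and $\partial_sf+\Pi_sL_sf=\Pi_s(\partial_s+L_s)\theta_s$. Equations (B9) and (B10), with (P3), give

$$
|f_s|_s\le\beta e_p(1+t-s)e^{-a(t-s)}.
$$

Integrating Eq. (B9) over $n\le t-s\le n+1$ bounds the integral of $\langle f_s'^2\rangle_s$ there by $Ce_p^2(1+n)^2e^{-2an}$. Summing over $n$, we find that

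$$
s\mapsto\big\langle[(P_{st}\phi-P^p_{st}\phi)']^2\big\rangle_s^{1/2}\quad\text{has }L^1\text{ and }L^2\text{ norms at most }Ce_p. \tag{B11}
$$

Define $\mathcal R^p$, $\psi^p$ and $\lambda^p$ by replacing $P$ with $P^p$ in Eqs. (15) and (B6), with $\phi=x$. The coefficient vector $\ell(s)$ of $\psi^p_s$ solves the adjoint of Eq. (5),

$$
-\dot\ell(s)=g(s)^{\rm T}\ell(s)+k(s+\tau)^{\rm T}\ell(s+\tau),\qquad \ell(s)=0\ \text{ for } s>t.
$$

Hence $y_1(t)=\int_0^t\ell\cdot dB$ and $\langle y_1^2\rangle=\epsilon^2\int_0^t\langle[(\psi^p_s)']^2\rangle_s\,ds$.

By Eq. (B11), $\|\mathcal R-\mathcal R^p\|\le Ce_p$. Since $\Lambda e_p\le c$, the resolvent identity gives

$$
\|(1-\mathcal R^p)^{-1}\|\le2\Lambda,\qquad\int|\lambda-\lambda^p|\le C\Lambda^2e_p .
$$

Apply Minkowski's inequality to Eq. (B6) in the norm $(\int\langle\,\cdot^2\rangle_s\,ds)^{1/2}$. It bounds $\psi'$ by $C\Lambda$ and $\psi'-(\psi^p)'$ by $C\Lambda^2e_p$. Together with Eq. (B8), this proves

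$$
|\rho_N-\langle y_1^2\rangle|\le C\big(\Lambda^6\epsilon^4+\Lambda^3\epsilon^2e_p\big). \tag{B12}
$$

### 4. Truncation at level $m$

Give the linear form $\ell$ the norm $|\sum_n\ell_nx^n|_t$, and give vectors the dual norm. Equation (B9) and (P3) imply $\|G_0(t,s)\|\le e^{-a(t-s)}$. Also $\|{\bf c}(t)\|\le|H|_t\le C\beta$.

To bound ${\bf b}(t)$ for $t\ge\tau$, let $\vartheta(s)$ increase linearly from 0 to 1 on $[t-\tau,t]$. For a polynomial $f$ we have the Bismut-type formula

$$
\langle f'\rangle_t=\frac1\beta\Big\langle f(x(t))\int_{t-\tau}^t\big[\dot\vartheta-F'(x(s))\vartheta\big]dW\Big\rangle .
$$

Indeed, by the Itô isometry the right side is the integral of $\frac d{ds}\big[\vartheta\langle(P_{st}f)'\rangle_s\big]$. It follows that $|\langle f'\rangle_t|\le C|f|_t/\beta$, that is, $\|{\bf b}(t)\|\le C/\beta$. Thus $\|k\|\le K$, with $K$ independent of $p$ and $\beta$.

Let $y^0$ solve Eq. (5) with $k=0$. Equation (B9) gives $\|y^0\|_T\le N^{-1/2}$. Since ${\bf c}(t)^{\rm T}G_0(t,s){\bf b}(s)=\langle(P^p_{st}H)'\rangle_s$, variation of constants gives

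$$
y(t)=y^0(t)+w\int_0^tG_0(t,s)\,{\bf b}(s)\,\big[(1-\mathcal R^p)^{-1}({\bf c}\cdot y^0)\big](s-\tau)\,ds .
$$

Therefore $\|y\|_T\le C\Lambda N^{-1/2}$. The same formula, with $y^0$ replaced by $G_0(\cdot,t-n\tau)$, represents $G(\cdot,t-n\tau)$. Summing the norms over $n$ gives $\Gamma\le C\Lambda$.

The linear form that selects $y_1$ has norm $\sqrt v\le C\beta$. So $y_1$ has rms value at most $C\Lambda\epsilon$, and by Theorem 1, $y_1-y_1^{(m)}$ has rms value at most $C\Lambda^2\epsilon\delta_m$. Hence

$$
|\langle y_1^2\rangle-\rho_{mp}|\le C\Lambda^3\epsilon^2\delta_m .
$$

Adding Eq. (B12) proves Eq. (17).

## APPENDIX C: DERIVATION OF THEOREM 3

Let $\sigma$ be the largest rms error at the times $\tau,\dots,(n+1)\tau$. By Eq. (A2), the part of $(1-\mathcal A_\infty)y$ at time $(j+1)\tau$ driven by the noise on $[0,\tau]$ has kernel $f_j(\tau-s)$. The coefficients of $1-\mathcal A_\infty$ have absolute sum at most $1+e^{(|w|-a)\tau}$.

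Applying this operator to $\hat y$, we see that $f_0,\dots,f_n$ all lie within the distance

$$
\sigma'=\big(1+e^{(|w|-a)\tau}\big)\sigma/\epsilon
$$

of a subspace of $L^2(0,\tau)$ of dimension at most $n$. Their span has dimension $n+1$. It therefore contains a unit vector $\varphi=e^{-au}\sum_j\alpha_j(u/\tau)^j$ orthogonal to that subspace. Then $|(f_j,\varphi)|\le\sigma'$, and

$$
1=(\varphi,\varphi)\le\sigma'\,\max_{j\le n}\frac{j!}{(|w|\tau)^j}\,\sum_j|\alpha_j| .
$$

The polynomial $\sum_j\alpha_j\xi^j$ has $L^2(0,1)$ norm at most $e^{a\tau}/\sqrt\tau$. The coefficients of the orthonormal Legendre polynomial $\sqrt{2l+1}\,P_l(2\xi-1)$ have absolute sum $\sqrt{2l+1}\,P_l(3)\le\sqrt{2l+1}\,6^l$. By the Cauchy–Schwarz inequality,

$$
\sum_j|\alpha_j|\le(n+1)6^ne^{a\tau}/\sqrt\tau .
$$

The maximum over $j$ is attained at $j=0$ or $j=n$. This proves Eq. (24).

For Eq. (25), let $0\le r,s\le\tau$. The method of steps gives

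$$
e^{a(r-s)}G(\tau+r,s)=e^{-a\tau}+w\max(r-s,0)=e^{-a\tau}+\frac{wr(\tau-s)}\tau-w\,\mathcal G(r,s).
$$

Here $\mathcal G=\min(r,s)-rs/\tau$ is the Dirichlet Green function on $[0,\tau]$, with eigenvalues $(\tau/\pi l)^2$. Thus $e^{a(r-s)}(G-\hat G)$ differs from $-w\mathcal G$ by a kernel of rank at most $n+2$. Schmidt's theorem on best low-rank approximation yields

$$
e^{2a\tau}\iint(G-\hat G)^2\,dr\,ds\ \ge\ w^2\sum_{l\ge n+3}\Big(\frac\tau{\pi l}\Big)^4\ \ge\ \frac{w^2\tau^4}{3\pi^4(n+3)^3}.
$$

The double integral is at most $\tau/\epsilon^2$ times the supremum of the mean-square error. This proves Eq. (25).
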